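\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.00in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cite}
\usepackage{framed}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep,topsep=3pt,parsep=3pt,partopsep=3pt}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\congest}{$\mathsf{CONGEST}$\xspace}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\newcommand{\poly}{\operatorname{poly}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent {\bf #1}:}

\begin{document}

\title{Distributed Coloring for Sparse Graphs, All Layers at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph whose edges split into $\alpha$ forests can be colored with $2\alpha$ colors, however large its degrees are. A basic question in \emph{distributed graph algorithms} is how closely a fast algorithm can approach this number. Ghaffari and Lymouri [DISC'17] showed that $O(\log n)$ randomized rounds suffice for $\min\{(2+\eps)\alpha+O(\log n\log\log n),\,O(\alpha\log\alpha)\}$ colors, and that $O(\log n\cdot\min\{\log\log n,\,\log\alpha\})$ rounds suffice for $O(\alpha)$ colors.

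\medskip
We give a short, self-contained proof of a stronger statement. A single recoloring rule colors every $n$-node graph of arboricity $\alpha$, with high probability,
\begin{itemize}[leftmargin=1.2cm]
\item with $\lceil(2+\eps)\alpha\rceil$ colors in $O(\log n)$ rounds, for every $\alpha$ and every constant $\eps>0$, and
\item more generally, with any number $q\geq(2+\eps)\alpha$ of colors in $O(1+\log_{q/\alpha}n)$ rounds.
\end{itemize}
\smallskip
The rule colors all layers of an $H$-partition simultaneously, and it lets a node lose its color to a neighbor in a higher layer. The probabilistic analysis is one induction, each step of which is a union bound.
\end{abstract}

\section{Introduction and Related Work}\label{sec:intro}

In distributed graph coloring, the nodes of a network must choose colors so that neighbors differ, using few colors and few rounds of communication. The usual target is $\Delta+1$ colors, for maximum degree $\Delta$. This can be far more than a sparse graph needs, as a star shows, and so one looks for algorithms whose palette is governed by the \emph{arboricity} instead.

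The main randomized result of this kind is a theorem of Ghaffari and Lymouri~\cite{GL17}. This paper gives a simpler proof of it, which also improves its bounds. We begin with the model and the earlier results, and then describe what is new.

\subsection{Definitions and Setup}

\paragraph{Graph Arboricity} Let $G=(V,E)$ be a graph with $n$ nodes and at least one edge. Its \emph{arboricity} $\alpha$ is the least number of forests whose union is $G$. We use only one consequence of this definition: every set $U\subseteq V$ spans at most $\alpha|U|$ edges.

\medskip
\paragraph{The Distributed Model} In the \local model~\cite{Linial92,Peleg00}, each node of $G$ is a processor, here with private random bits. In each synchronous round, adjacent nodes exchange messages, and eventually every node outputs its color. The \congest model adds a limit of $O(\log n)$ bits per message. As in~\cite{GL17}, the nodes are given $\alpha$. We first assume that they also know $n$, and we remove this assumption in Section~\ref{sec:uniform}. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-c}$, where $c\geq2$ is an arbitrary fixed integer. Logarithms inside asymptotic notation are read as being at least $1$.

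\subsection{Known Results and Open Problems}

\paragraph{Existential Aspects and Lower Bounds} Every subgraph of $G$ has a node of degree below $2\alpha$, so greedy coloring in a suitable order uses at most $2\alpha$ colors. The clique $K_{2\alpha}$ needs all of them. As for time, Linial~\cite{Linial92} proved that even trees take $\Omega(\log n)$ rounds to color with $O(1)$ colors. Barenboim and Elkin~\cite{BE10} extended this lower bound to general arboricity and larger palettes.

\medskip
\paragraph{Known Deterministic Algorithms} Barenboim and Elkin~\cite{BE10} introduced the \emph{$H$-partition}, which splits the nodes into $O(\log n)$ layers so that each node has at most $(2+\eps)\alpha$ neighbors in its own and higher layers. With it they obtained $O(\alpha^2)$ colors in $O(\log n)$ rounds, and $\lfloor(2+\eps)\alpha\rfloor+1$ colors in $O(\alpha\log n)$ rounds. Ghaffari and Kuhn~\cite{GK21} reduced the latter time to $\poly(\log\alpha)\cdot\log n$.

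\medskip
\paragraph{Known Randomized Algorithms} Kothapalli and Pemmaraju~\cite{KP11} obtained $O(\alpha n^{1/k})$ colors in $O(k)$ rounds, for $2\log\log n\leq k\leq\sqrt{\log n}$. Bera, Chakrabarti, and Ghosh~\cite{BCG20} obtained $O(t\alpha\log n)$ colors in $O(\log_t n+\log^*n)$ rounds, for $2<t\leq O(\sqrt{n/\log n})$. Barenboim and Elkin~\cite[Open Problem 11.11]{BE13} asked whether $O(\log n)$ rounds allow substantially fewer than $\alpha^2$ colors. The following theorem answered the randomized version of their question.

\begin{theorem}[Ghaffari and Lymouri {\cite[Theorem 1.1]{GL17}}]\label{thm:GL}
Fix a constant $\eps>0$. On $n$-node graphs of arboricity $\alpha$, each of the following can be computed w.h.p.\ by a randomized distributed algorithm:
\begin{itemize}
\item a coloring with $\min\{(2+\eps)\alpha+O(\log n\cdot\log\log n),\ O(\alpha\log\alpha)\}$ colors, in $O(\log n)$ rounds;
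\item a coloring with $O(\alpha)$ colors, in $O(\log n\cdot\min\{\log\log n,\ \log\alpha\})$ rounds.
\end{itemize}
\end{theorem}

Their algorithms also run in \congest. A 2026 paper of Ghaffari and Grunau~\cite{GG26} still lists them as the best known in \local, and we are aware of no other proof of the theorem. It leaves open whether $O(\alpha)$ colors and $O(\log n)$ rounds can be achieved together for every $\alpha$.

\medskip
\paragraph{Shortcomings of Coloring Layer by Layer} The proof in~\cite{GL17} visits the layers from the top down, and every color it assigns is permanent. Within $O(\log n)$ rounds, this leaves only $O(1)$ attempts per layer. Some nodes fail all their attempts, and they must be colored later from new palettes. Most of the proof deals with these nodes. For large $\alpha$, it reduces their arboricity by an initial partial coloring and $\log^*n$ further phases, using Chernoff bounds and recomputing the $H$-partition between phases. For small $\alpha$, it uses two other partial colorings, a count of directed paths among the uncolored nodes, and a deterministic final stage.

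\subsection{Our Contribution}

We prove the following theorem, with one algorithm for all values of $\alpha$.

\begin{theorem}\label{thm:main}
Fix a constant $\eps>0$. There is a randomized distributed algorithm that, given an integer $q\geq(2+\eps)\alpha$, w.h.p.\ computes a proper $q$-coloring of any $n$-node graph of arboricity $\alpha$ in $O(1+\log_{q/\alpha}n)$ rounds, using messages of $O(\log q)$ bits. In particular, it computes a $\lceil(2+\eps)\alpha\rceil$-coloring in $O(\log n)$ rounds of \congest.
\end{theorem}

Since $\lceil(2+\eps)\alpha\rceil\leq(2+\eps)\alpha+1=O(\alpha)$, the last sentence implies both items of Theorem~\ref{thm:GL}. Taking $q=\lceil3\alpha n^{1/k}\rceil$ also gives the trade-off of~\cite{KP11} for every $k\geq1$. We make no progress on the deterministic version of the question of Barenboim and Elkin.

The simplification comes from making colors revocable. No layer waits for another, and a node whose color is taken by a higher neighbor just draws again from the same palette. Thus there are no leftover nodes to treat separately. The proof consists of Lemmas~\ref{lem:partition}, \ref{lem:proper} and~\ref{lem:decay}, and it relies on no outside result.

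\medskip
\paragraph{Origins of the Ideas} The $H$-partition and its analysis are from~\cite{BE10}. Inside one layer, our rule is the standard random color trial, as in Johansson~\cite{Johansson99}; running such trials on an $H$-partition with $\Theta(\eps\alpha)$ spare colors is the first step of~\cite{GL17}. Redrawing values that are in conflict is the principle behind the Moser--Tardos algorithm~\cite{MT10}, its distributed variants~\cite{CPS17}, and decentralized $(\Delta+1)$-coloring~\cite{MRSG09,CS20}. Letting a randomly recolored node displace a neighbor on a lower level appears in the dynamic $(\Delta+1)$-coloring algorithm of Bhattacharya, Chakrabarty, Henzinger, and Nanongkai~\cite{BCHN18}. Our induction is a contraction in a weighted maximum norm, a device familiar from Dobrushin-type conditions for rapid mixing~\cite{DGJ09}. What we add is the rule that combines these ideas on all layers at once, and its analysis.

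\section{Warm Up: Reviewing the $H$-partition of Barenboim and Elkin~\cite{BE10}}\label{sec:partition}

In this section, we fix the parameters and recall how the layers are built. Given $q\geq(2+\eps)\alpha$, let
\begin{equation}\label{eq:parameters}
r=\Big(\frac{q}{2\alpha}\Big)^{1/3},\qquad d=2r\alpha=\frac{q}{r^2},\qquad \ell=\lfloor\log_r n\rfloor+1.
\end{equation}
Then $r^\ell>n$ and $r\geq(1+\eps/2)^{1/3}$. Since $r$ is bounded away from $1$ and $q/\alpha=2r^3$, we have $\ell=O(1+\log_{q/\alpha}n)$.

\begin{framed}
\noindent\textbf{Peeling Algorithm, run by each node $v$:}

\noindent In step $i=1,2,\dots$,
\begin{itemize}
\item If $v$ has no layer yet, and at most $d$ of its neighbors have no layer yet, then $v$ takes the layer $h(v)=i$ and announces this to its neighbors with one bit.
\end{itemize}
\end{framed}

\begin{lemma}\label{lem:partition}
After $\ell$ steps, every node $v$ has a layer $h(v)\in\{1,\dots,\ell\}$, and at most $d$ of its neighbors $u$ satisfy $h(u)\geq h(v)$.
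\end{lemma}

\begin{proof}
Let $U_i$ be the set of nodes that have no layer before step $i$. Each node of $U_{i+1}$ has more than $d$ neighbors in $U_i$, and the degrees in $G[U_i]$ sum to at most $2\alpha|U_i|$. Hence $|U_{i+1}|\leq2\alpha|U_i|/d=|U_i|/r$, and so $|U_{\ell+1}|\leq n/r^\ell<1$. The neighbors $u$ of $v$ with $h(u)\geq h(v)$ are its neighbors in $U_{h(v)}$, and there are at most $d$ of these by the rule.
\end{proof}

\section{Coloring for Graphs of Any Arboricity}\label{sec:coloring}

In this section, we prove Theorem~\ref{thm:main} for nodes that know $n$.

\paragraph{Algorithm Outline} After $\ell$ steps of peeling, all nodes start the algorithm below together. A node is \emph{active} in a round if it has to draw a color in that round. A conflict between two layers activates the lower node. A conflict inside a layer affects only the nodes that have just drawn.

\begin{framed}
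\noindent\textbf{Recoloring Algorithm, run by each node $v$:}

\noindent All nodes are active in round $0$. In round $t=0,1,2,\dots$,
\begin{itemize}
\item If $v$ is active, it draws a fresh uniformly random color from $\{1,\dots,q\}$. Otherwise it keeps its color. Then it exchanges colors with its neighbors.
\item Node $v$ is active in round $t+1$ if and only if
\begin{enumerate}[(a)]
\item some neighbor $u$ with $h(u)>h(v)$ has the same color as $v$, or
\item some neighbor $u$ with $h(u)=h(v)$ has the same color as $v$, and $v$ is active in round $t$.
\end{enumerate}
\end{itemize}
\end{framed}

\begin{lemma}\label{lem:proper}
Two neighbors that are both inactive in round $t$ have different colors in round $t$.
\end{lemma}

\begin{proof}
We use induction on $t$. In round $0$ no node is inactive. For the step, it suffices to show that if two neighbors end round $t$ with the same color, then one of them is active in round $t+1$. If their layers differ, the lower one is active by~(a). If their layers are equal, then one of them is active in round $t$ by the induction hypothesis, and it stays active by~(b).
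\end{proof}

Next, we show that the probability of being active decays by a factor of $r$ per round, with each layer lagging only a constant number $s$ of rounds behind the layer above it. Let $s$ be the least positive integer with
\begin{equation}\label{eq:lag}
1+r^{-s}\leq r.
\end{equation}
Increasing $r$ preserves this inequality, and $r\geq(1+\eps/2)^{1/3}>1$, so $s$ is bounded by a constant that depends only on $\eps$. Let $p_t(v)$ denote the probability that $v$ is active in round $t$.

\begin{lemma}\label{lem:decay}
For every node $v$ and every $t\geq0$, we have $p_t(v)\leq r^{\,s(\ell-h(v))-t}$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$ the bound is at least $1$. Assume that it holds for all nodes in round $t$. Fix $v$ and write $b=r^{\,s(\ell-h(v))-t}$. Thus $p_t(v)\leq b$, and $p_t(u)\leq r^{-s}b$ whenever $h(u)>h(v)$. We must show that $p_{t+1}(v)\leq b/r$.

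For a neighbor $u$ of $v$, let $C_u$ be the event that $u$ and $v$ end round $t$ with the same color. For either endpoint $w\in\{u,v\}$,
\begin{equation}\label{eq:collision}
\Pr[\,C_u\text{ and $w$ is active in round $t$}\,]=\frac{p_t(w)}{q}.
\end{equation}
To see this, condition on all earlier rounds and on the draws of all nodes other than $w$ in round $t$. This determines whether $w$ is active, as well as the color of the other endpoint. If $w$ is active, it draws that color with probability $1/q$.

Now we bound the probability that a given neighbor $u$ makes $v$ active in round $t+1$.
\begin{itemize}
\item If $h(u)>h(v)$, this is the event $C_u$. By Lemma~\ref{lem:proper}, it requires $u$ or $v$ to be active in round $t$. By \eqref{eq:collision} and \eqref{eq:lag}, its probability is at most
\[
\frac{p_t(v)+p_t(u)}{q}\leq\frac{(1+r^{-s})\,b}{q}\leq\frac{rb}{q}.
\]
\item If $h(u)=h(v)$, this is the event in \eqref{eq:collision} with $w=v$. Its probability is $p_t(v)/q\leq rb/q$.
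\end{itemize}
Neighbors in lower layers never make $v$ active, and by Lemma~\ref{lem:partition} there are at most $d$ other neighbors. A union bound and \eqref{eq:parameters} give $p_{t+1}(v)\leq d\cdot rb/q=b/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\ell$ steps of peeling, and then rounds $0,\dots,T-1$ of recoloring, where $T=(s+c+1)\ell$. Every node outputs its current color. By Lemma~\ref{lem:decay}, the probability that some node would be active in round $T$ is at most
\[
n\cdot r^{\,s\ell-T}=n\cdot(r^{\ell})^{-(c+1)}<n^{-c}.
\]
If there is no such node, the output is a proper $q$-coloring by Lemma~\ref{lem:proper}. The number of rounds is $\ell+T=O(\ell)=O(1+\log_{q/\alpha}n)$, and each message is a single bit or a single color.
\end{proof}

\section{Coloring without Knowing $n$}\label{sec:uniform}

So far, the nodes used $n$ only to decide when to start and when to stop recoloring. (The algorithms of~\cite{GL17} likewise use it to schedule the layers.) In this section, we show that Theorem~\ref{thm:main} holds even if the nodes know only $\alpha$ and $q$, which determine $d$.

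\begin{framed}
\noindent\textbf{Self-Terminating Recoloring Algorithm, run by each node $v$:}

\noindent In round $t=0,1,2,\dots$,
\begin{itemize}
\item If $v$ has a layer, is inactive, and all its neighbors in higher layers have stopped in earlier rounds, then $v$ outputs its color, tells its neighbors, and stops. They remember its color.
\item Otherwise, $v$ performs step $t+1$ of peeling and round $t$ of recoloring together. It evaluates (a) and (b) using the layers assigned up to and including this step.
\end{itemize}
In both items, a node that has no layer yet is treated as being in layer $\infty$.
\end{framed}

\begin{lemma}\label{lem:uniform}
Two neighbors never output the same color. With probability at least $1-n^{-c}$, all nodes stop within $2\ell+T$ rounds.
\end{lemma}

\begin{proof}
First consider the process in which no node stops. The proof of Lemma~\ref{lem:proper} applies to any assignment of layers, even one that changes between rounds, so that lemma still holds. From round $\ell$ on, all layers are final. The induction of Lemma~\ref{lem:decay}, started at round $\ell$, therefore gives $p_{\ell+t}(v)\leq r^{\,s(\ell-h(v))-t}$ for all $t\geq0$. So with probability at least $1-n^{-c}$, no node is active in round $\ell+T$. The coloring is then proper, and no node becomes active later.

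Next, we claim that a node $v$ that meets the stopping condition in round $t$ would never be active again. We use induction on $t$. Node $v$ had its layer by the end of round $t-1$, and from that moment its set of higher neighbors is fixed. These neighbors stopped in rounds up to $t-1$, so by induction their colors in round $t-1$ are final. They all differ from the color of $v$, because $v$ is inactive in round $t$. Hence (a) never reactivates $v$, and (b) cannot reactivate an inactive node. This proves the claim.

It follows that stopping does not alter the process, and Lemma~\ref{lem:proper} shows that neighbors output different colors. Finally, if no node is active in round $\ell+T$, then by induction on $j=0,\dots,\ell-1$, all nodes of layer $\ell-j$ stop by round $\ell+T+j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE10}
Leonid Barenboim and Michael Elkin.
\newblock Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition.
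\newblock {\em Distributed Computing}, 22(5--6):363--379, 2010. Preliminary version in PODC 2008.

\bibitem{BE13}
Leonid Barenboim and Michael Elkin.
\newblock {\em Distributed Graph Coloring: Fundamentals and Recent Developments}.
\newblock Synthesis Lectures on Distributed Computing Theory. Morgan \& Claypool, 2013.

\bibitem{BCG20}
Suman~K. Bera, Amit Chakrabarti, and Prantar Ghosh.
\newblock Graph coloring via degeneracy in streaming and other space-conscious models.
\newblock In {\em Proc.\ ICALP}, 2020. arXiv:1905.00566.

\bibitem{BCHN18}
Sayan Bhattacharya, Deeparnab Chakrabarty, Monika Henzinger, and Danupon Nanongkai.
\newblock Dynamic algorithms for graph coloring.
\newblock In {\em Proc.\ SODA}, pages 1--20, 2018. arXiv:1711.04355.

\bibitem{CS20}
Deeparnab Chakrabarty and Paul de~Supinski.
\newblock On a decentralized $(\Delta+1)$-graph coloring algorithm.
\newblock In {\em Proc.\ SOSA}, 2020. arXiv:1910.13900.

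\bibitem{CPS17}
Kai-Min Chung, Seth Pettie, and Hsin-Hao Su.
\newblock Distributed algorithms for the Lov\'asz local lemma and graph coloring.
\newblock {\em Distributed Computing}, 30(4):261--280, 2017.

\bibitem{DGJ09}
Martin Dyer, Leslie~Ann Goldberg, and Mark Jerrum.
\newblock Matrix norms and rapid mixing for spin systems.
\newblock {\em Annals of Applied Probability}, 19(1):71--107, 2009.

\bibitem{GG26}
Mohsen Ghaffari and Christoph Grunau.
\newblock Density-dependent graph orientation and coloring in scalable MPC.
\newblock arXiv:2603.10639, 2026.

\bibitem{GK21}
Mohsen Ghaffari and Fabian Kuhn.
\newblock Deterministic distributed vertex coloring: Simpler, faster, and without network decomposition.
\newblock In {\em Proc.\ FOCS}, 2021.

\bibitem{GL17}
Mohsen Ghaffari and Christiana Lymouri.
\newblock Simple and near-optimal distributed coloring for sparse graphs.
\newblock In {\em Proc.\ DISC}, volume~91 of {\em LIPIcs}, pages 20:1--20:14, 2017.
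\newblock Theorem numbering follows the preprint, {\em Distributed Coloring for Everywhere Sparse Graphs}, arXiv:1708.06275.

\bibitem{Johansson99}
\"Ojvind Johansson.
\newblock Simple distributed $\Delta+1$-coloring of graphs.
\newblock {\em Information Processing Letters}, 70(5):229--232, 1999.

\bibitem{KP11}
Kishore Kothapalli and Sriram Pemmaraju.
\newblock Distributed graph coloring in a few rounds.
\newblock In {\em Proc.\ PODC}, pages 31--40, 2011.

\bibitem{Linial92}
Nathan Linial.
\newblock Locality in distributed graph algorithms.
\newblock {\em SIAM Journal on Computing}, 21(1):193--201, 1992.

\bibitem{MT10}
Robin~A. Moser and G\'abor Tardos.
\newblock A constructive proof of the general Lov\'asz local lemma.
\newblock {\em Journal of the ACM}, 57(2):11, 2010.

\bibitem{MRSG09}
Arik Motskin, Tim Roughgarden, Primoz Skraba, and Leonidas Guibas.
\newblock Lightweight coloring and desynchronization for networks.
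\newblock In {\em Proc.\ INFOCOM}, pages 2383--2391, 2009.

\bibitem{Peleg00}
David Peleg.
\newblock {\em Distributed Computing: A Locality-Sensitive Approach}.
\newblock SIAM, 2000.

\end{thebibliography}

\end{document}
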